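\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Sy}{\mathcal{S}}
\DeclareMathOperator{\ad}{ad}
\title[Hardy's principle for driven spin systems]{Hardy's uncertainty principle for driven quantum spin systems and the exact size of Lieb--Robinson tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a sharp Hardy uncertainty principle, with its equality case, for observables of interacting quantum spin systems on $\Z^d$ driven by arbitrary bounded time-dependent fields. It covers almost every nearest-neighbour coupling, and the Heisenberg and XYZ models of any spin. We also obtain a converse to the Lieb--Robinson bound. At every time $t\neq0$, the Hilbert--Schmidt tail of every non-scalar local observable at distance $n$ is $O((\rho|t|)^n/n!)$, and this order is attained along a sequence of $n$ with gaps $O(\sqrt n)$. The rate $\rho$ is computed from a finite matrix and depends neither on the fields nor on the observable. The proofs combine a gauge transformation with a log-convexity property and a Carleman inequality.
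\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to determine how well a solution of the many-body equation
\begin{equation}\label{eq}
\partial_tA=i[H(t),A],\qquad H(t)=\sum_{x\in\Z^d}\Big(h_{x,x+e_1}+\sum_{k=2}^dW_{x,x+e_k}(t)+V_x(t)\Big),
\end{equation}
can be localized at two different times. Each site carries a copy of $\mathbb C^q$, $A$ is an observable, and $h$ is a fixed Hermitian two-site coupling. The fields $V$ and the transversal couplings $W$ are Hermitian, measurable in time and uniformly bounded, and are otherwise arbitrary.

The model for this question is Hardy's uncertainty principle in the dynamical form of Escauriaza, Kenig, Ponce and Vega \cite{ekpv1,ekpv2}, which limits the Gaussian decay of a Schr\"odinger evolution at two times. On the lattice, Gaussians are replaced by the modified Bessel functions $I_n(\alpha)\asymp(\alpha/2)^n/n!$. For the free discrete Schr\"odinger equation on $\Z$ one has \cite{fb1,jlmp}
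\begin{equation}\label{free}
|u_n(0)|\le KI_n(\alpha),\quad |u_n(1)|\le KI_n(\beta),\quad \alpha+\beta<2\ \Rightarrow\ u\equiv0 .
\end{equation}
For bounded time-dependent potentials, Fern\'andez-Bertolin \cite{fb2} combined log-convexity with a Carleman inequality to prove uniqueness under Gaussian decay. Decay $e^{-\mu|n|\log|n|}$ is enough for suitable $\mu$, by work of Jaming, Lyubarskii, Malinnikova and Perfekt \cite{jlmp} and of Fern\'andez-Bertolin and Vega \cite{fbv}. Complex analysis gives sharp results for time-independent operators on $\Z$ \cite{lm}; see also the survey \cite{fbm}. All these results concern one particle.

For \eqref{eq}, let $\|A\|^2=\operatorname{tr}A^*A$ with the normalized trace, let $\mathbb E_x$ be the normalized partial trace over the site $x$, and put $\nabla_x=1-\mathbb E_x$. We measure localization by
\[
\CC_n(A)=\sup_{x_1=n}\|\nabla_xA\|.
\]
Here $2\|\nabla_xA\|^2$ is the average of $\|[A,U]\|^2$ over the unitaries $U$ at $x$, that is, the out-of-time-order commutator at infinite temperature. The Lieb--Robinson bound \cite{lr} and its refinements \cite{cl,wh,cly} give $\CC_n(A(t))\le K(c|t|)^n/n!$ when $A(0)$ is local. In the other direction there are estimates for fixed $n$ and small $t$ \cite{cg}, and computations for free-fermion chains \cite{lin}. We are not aware of a lower bound at a fixed time for general interacting systems. Such a bound has to exclude that some choice of fields undoes the spreading, as dynamical decoupling does approximately \cite{vk}.

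We attach a number $\rho>0$ to each coupling $h$ in a class that we call admissible. The class contains an open set of couplings of full measure, and the Heisenberg and XYZ couplings of any spin. For Pauli matrices and $h=\sum_aJ_a\sigma^a\otimes\sigma^a$, with at least two $J_a\ne0$, $\rho$ is determined by
\begin{equation}\label{xyz}
\sum_{a=1}^3\frac{4J_a^2}{\rho^2+4J_a^2}=1 .
\end{equation}
Our main result, Theorem \ref{hardy}, says that in every dimension and for all fields,
\[
\left.\begin{aligned}\CC_n(A(0))&\le KI_n(\alpha)\\ \CC_n(A(T))&\le KI_n(\beta)\end{aligned}\right\}\ (n\ge0),\quad \alpha+\beta<2\rho T\ \Rightarrow\ A\text{ is a scalar}.
\]
When $\alpha+\beta=2\rho T$, the two bounds hold exactly when $A(\alpha/2\rho)$ is supported in $\{x_1\le0\}$. The threshold is therefore sharp for each individual Hamiltonian. Theorem \ref{tails} adds that, if the support of $A(0)$ ends at $x_1=0$, then for every $t\neq0$
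\[
0<\limsup_{n\to\infty}\frac{n!\,\CC_n(A(t))}{(\rho|t|)^n}<\infty .
\]
In particular, no non-scalar observable is local at two different times. Hence no bounded fields refocus the system exactly, and the evolution is never a quantum cellular automaton; compare \cite{zffm}. Theorem \ref{ising} treats the Ising model in a transverse field, whose coupling is not admissible.

The one-particle methods do not apply directly. On observables of length $n$, the part of the generator that preserves the length has size at least of order $n$. A potential of that size can destroy \eqref{free}, as Bloch oscillations show. We prove that, after a gauge transformation, only an averaged force survives from this term. The force vanishes because $i[H,\cdot]$ is real and skew-symmetric. The gauge uses the transfer maps of finitely correlated states \cite{fnw}, and the decomposition of an observable by its last site is standard for Frobenius light cones \cite{cly}. The commutator scheme goes back to \cite{ekpv1,fb2}, and our frequency function is modelled on Poon's \cite{poon}.

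In Section 2 we prove a log-convexity property for an abstract class of evolutions. In Section 3 we reduce \eqref{eq} to that class and find the size of the tails. Section 4 contains the Carleman inequality and the uncertainty principle.

\section{Log-convexity properties of one-way evolutions}

Let $\mathcal X_n$, $n\in\Z$, be separable real Hilbert spaces. A \emph{one-way evolution} with constant $L$ is a sequence of Lipschitz functions $u_n$ from a compact interval to $\mathcal X_n$ such that $\|u_n\|\le1$, $\sup_{n,t}e^n\|u_n(t)\|<\infty$, and
\begin{equation}\label{ow}
\dot u_n=B_n(t)u_{n-1}+R_n,\qquad \|R_n\|\le L\sum_{k\ge0}(k+1)\|u_{n+k}\|.
\end{equation}
The operators $B_n(t):\mathcal X_{n-1}\to\mathcal X_n$ are Lipschitz, and they and their strong derivatives satisfy
\begin{equation}\label{par}
B_n^*B_n=1,\qquad \|\dot B_n\|\le L,\qquad B_n^*\dot B_n=0 .
\end{equation}
The class is invariant under shifts of $n$ and $t$, and under time reversal.

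\begin{teo}\label{lower}
Let $u$ be a one-way evolution on $[0,T]$ with $u_n(0)=0$ for $n\ge1$ and $\|u_0(0)\|=\varepsilon>0$. If $\lambda\ge18L^2T+16L+32(1+T)\varepsilon^{-2}$, then for $0<t\le T$
\begin{equation}\label{borel}
\sum_{n\ge0}e^{-\lambda t}\frac{(\lambda t)^n}{n!}\Big(\frac{n!\,\|u_n(t)\|}{t^n}\Big)^2\ge\frac{\varepsilon^2}{2}e^{-9L^2t^2-8Lt}.
\end{equation}
\end{teo}

We need two lemmas. The first is an upper bound, which will also justify our computations.

\begin{lem}\label{upper}
Let $u$ be a one-way evolution on $[0,T]$ with $\|u_n(0)\|\le K\alpha^n/n!$ for $n\ge1$, where $K\ge1$ and $\alpha\ge0$. Then $\|u_n(t)\|\le Ke^{CL}(\alpha+t)^n/n!$ for $n\ge0$, with $C=C(\alpha,T)$.
\end{lem}

\begin{proof}
Put $\kappa=L(1+\alpha+T)e^{\alpha+T}$ and $p_n=Ke^{\kappa t}(\alpha+t)^n/n!$. Since $p_{n+k}\le p_n(\alpha+T)^k/k!$, we have $\dot p_n\ge p_{n-1}+L\sum_k(k+1)p_{n+k}$ for $n\geq1$. Hence $z_n=(\|u_n\|-p_n)_+$ satisfies $z_0=0$ and
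\[
z_n(t)\le\int_0^t\Big(z_{n-1}+L\sum_{k\ge0}(k+1)z_{n+k}\Big),\qquad n\ge1 .
\]
The function $\sup_{n\geq0}e^nz_n(t)$ is bounded, so it vanishes by Gronwall's lemma.
\end{proof}

Next let $w_n=e^{\phi_n(t)}$, $n\ge0$, be smooth weights. Put $a_n=w_n/w_{n-1}$ for $n\ge1$ and $a_0=0$, and assume $a_n\ge2$ for $n\ge1$. Let $f=(w_nu_n)_{n\ge0}$ and $(Zf)_n=a_nB_nf_{n-1}$. Then
\[
\dot f=\Sy f+\mathcal Af+g,\qquad \Sy=\dot\phi+\tfrac12(Z+Z^*),\qquad \mathcal A=\tfrac12(Z-Z^*),
\]
where $g_n=w_nR_n$ for $n\geq1$ and $g_0=w_0(R_0+B_0u_{-1})$. Since $\sum(k+1)2^{-k}=4$,
\begin{equation}\label{g}
\|g\|\le4L\|f\|+w_0 .
\end{equation}
In both of our applications, $a_n,\dot a_n,\dot\phi_n,\ddot\phi_n$ grow at most polynomially in $n$ and $\|f_n\|$ decays faster than any exponential, locally uniformly in $t$. All series below can therefore be differentiated term by term.

\begin{lem}\label{comm}
Let $F=\|f\|^2$ and $D=\langle\Sy f,f\rangle$. Then $\dot F=2D+2\langle g,f\rangle$ and
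\[
\begin{aligned}
\dot D\ge{}&2\|\Sy f+\tfrac12g\|^2-\tfrac12\|g\|^2-\tfrac12L^2F\\
&+\sum_{n\ge0}\big(\ddot\phi_n+\tfrac12(a_{n+1}^2-a_n^2)\big)\|f_n\|^2+2\sum_{n\ge1}\dot a_n\langle B_nf_{n-1},f_n\rangle .
\end{aligned}
\]
\end{lem}

\begin{proof}
The formula for $\dot F$ is immediate. Also,
\[
\dot D=\langle\dot\Sy f,f\rangle+2\langle\Sy f,\mathcal Af\rangle+2\|\Sy f+\tfrac12g\|^2-\tfrac12\|g\|^2 .
\]
Put $f_n^\perp=f_n-B_nB_n^*f_n$. By \eqref{par} and the identity $a_n(\dot\phi_n-\dot\phi_{n-1})=\dot a_n$,
\[
\begin{aligned}
\langle\dot\Sy f,f\rangle&=\sum\ddot\phi_n\|f_n\|^2+\sum\dot a_n\langle B_nf_{n-1},f_n\rangle+\sum a_n\langle\dot B_nf_{n-1},f_n^\perp\rangle,\\
2\langle\Sy f,\mathcal Af\rangle&=\sum\dot a_n\langle B_nf_{n-1},f_n\rangle+\tfrac12\big(\|Zf\|^2-\|Z^*f\|^2\big),\\
\|Zf\|^2-\|Z^*f\|^2&=\sum(a_{n+1}^2-a_n^2)\|f_n\|^2+\sum a_n^2\|f_n^\perp\|^2 .
\end{aligned}
\]
Finally, $a_n\langle\dot B_nf_{n-1},f_n^\perp\rangle+\frac12a_n^2\|f_n^\perp\|^2\ge-\frac12L^2\|f_{n-1}\|^2$.
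\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Take $w_n^2=n!(\lambda/t)^ne^{-\lambda t}$, so that $F$ is the left-hand side of \eqref{borel}. Then
\[
a_n^2=\frac{n\lambda}t,\qquad 2\dot a_n=-\frac{a_n}t,\qquad \dot\phi_n=-\frac12\Big(\frac nt+\lambda\Big),\qquad\ddot\phi_n=\frac n{2t^2},
\]
and $a_n\ge2$ for $n\geq1$. Lemma \ref{upper} gives $\|f_n\|^2\le C(\lambda t)^n/n!$. Hence $F\to\varepsilon^2$ and $D$ stays bounded as $t\to0$.

For this weight the two sums in Lemma \ref{comm} add up to exactly $-D/t$. Moreover $D\dot F\le2\langle\Sy f+\frac12g,f\rangle^2$. By the Cauchy--Schwarz inequality, as long as $F>0$,
\[
\frac d{dt}\,\frac{tD}F\ge-\frac t2\Big(\frac{\|g\|^2}F+L^2\Big).
\]
This is the log-convexity property, in the variable $\log t$. Integrating from $0$ gives
\[
\frac d{dt}\log F\ge-\frac1t\int_0^ts\Big(\frac{\|g\|^2}F+L^2\Big)ds-\frac{2\|g\|}{\sqrt F}.
\]
Suppose that $F(s)\ge\frac14\varepsilon^2e^{-\lambda s/2}$ on $(0,t]$, which is true for small $t$. Then \eqref{g} gives $\|g\|/\sqrt F\le4L+2\varepsilon^{-1}e^{-\lambda s/4}$ there. A second integration yields
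\[
\log\frac{F(t)}{\varepsilon^2}\ge-\frac{33}4L^2t^2-8Lt-\frac{16t}{\varepsilon^2\lambda}-\frac{16}{\varepsilon\lambda}\ge-9L^2t^2-8Lt-\frac12 .
\]
This implies \eqref{borel}, and hence $F(t)\ge\frac12\varepsilon^2e^{-\lambda t/2}$. By continuity, the assumed bound persists up to $T$.
\end{proof}

\begin{rem}
The last condition in \eqref{par} cannot be dropped. For $\mathcal X_n=\mathbb C$ and $B_n=e^{it}$, the solution $u_n=(i-ie^{it})^n/n!$, $n\ge0$, returns to its initial value at $t=2\pi$. This is a Bloch oscillation. On the other hand, if $B_nv=v\otimes\dot\gamma(t)$ for a unit-speed curve $\gamma$ and $R_n=0$, then $u$ is the signature of $\gamma$. In that case Theorem \ref{lower} is close to the asymptotics of Hambly and Lyons \cite{hl}.
\end{rem}

\section{Tails of observables in driven spin systems}

Let $\HH$ be the real Hilbert space obtained by completing the Hermitian local observables in $\|\cdot\|$. We say that $A\in\HH$ is supported in $X$ if $\nabla_xA=0$ for all $x\notin X$. We write $x=(x_1,x')$, $\|\cdot\|_\infty$ for the operator norm, and $\ad_PA=i[P,A]$. For Hermitian $P$, the operator $\ad_P$ is skew-symmetric on $\HH$.

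Let $\s$ be the real space of traceless Hermitian $q\times q$ matrices. After moving one-site terms into $V$, we may assume $h\in\s\otimes\s$. Fix $M\ge1$ with $\|V_x\|_\infty,\|W_{x,y}\|_\infty\le M$. Unless we say otherwise, $C$ depends only on $h$ and $d$.

For a finite box $\Lambda$, let $\tau^\Lambda_{t,s}$ be the propagator of \eqref{eq} with only the terms inside $\Lambda$. If $P$ is a term attached to the site or bond $X$, then $\ad_P\prod_{y\in X}\mathbb E_y=0$, so
\begin{equation}\label{loc}
\|\ad_PA\|\le2\|P\|_\infty\sum_{y\in X}\|\nabla_yA\| .
\end{equation}
Also, $\nabla_x$ commutes with $\ad_P$ unless $x\in X$. Along a solution we therefore have $|\partial_t\|\nabla_xA\||\le CM\sum_{|y-x|\le1}\|\nabla_yA\|$. Let $\theta_x>0$ satisfy $\theta_x\le e\theta_y$ for all neighbours $x,y$. Gronwall's lemma, applied to $\min(\theta,N)$ with $N\to\infty$, gives
\begin{equation}\label{LR}
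\sup_x\theta_x\|\nabla_x\tau^\Lambda_{t,s}A\|\le e^{CM|t-s|}\sup_x\theta_x\|\nabla_xA\| .
\end{equation}
Take $\theta_x=e^{|x|}$ and $A$ local. Then \eqref{loc}, \eqref{LR} and Duhamel's formula show that $\tau^\Lambda_{t,s}$ converges strongly, locally uniformly in time, to an orthogonal propagator $\tau_{t,s}$. They also show that bounded one-site terms on $\partial\Lambda$ do not affect the limit. This is the usual infinite-volume dynamics \cite{nsy}, and a \emph{solution} of \eqref{eq} means $A(t)=\tau_{t,s}A(s)$. The same construction applies to any subfamily of the terms of $H$.

Define $b_0:\s\to\s\otimes\s$ and a map $\Phi$ on $\operatorname{End}(\s)$ by
\[
b_0v=i[h,v\otimes1],\qquad\Phi(X)=b_0^*(1\otimes X)b_0 .
\]
We call $h$ \emph{admissible} if the following two conditions hold.
\begin{itemize}
\item[(A1)] $\Phi(\Omega)=\rho^2\Omega$ for some $\rho>0$ and some positive definite $\Omega$.
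\end{itemize}
Then $b=\rho^{-1}(1\otimes\Omega^{1/2})b_0\Omega^{-1/2}$ is an isometry. Let $b^{(k)}:\s\to\s^{\otimes(k+1)}$ be obtained by applying $b$ to the last factor $k$ times.
\begin{itemize}
\item[(A2)] For each $X\in\operatorname{End}(\s\otimes\s)$, acting on the two factors that precede the last one, $b^{(k)*}Xb^{(k)}$ converges to a scalar $\omega(X)$ as $k\to\infty$.
\end{itemize}
Examples are given in Proposition \ref{ex}.

\begin{teo}\label{tails}
Let $h$ be admissible. Let $A(0)$ be supported in $\{x_1\le0\}$ but not in $\{x_1\le-1\}$, and let $t\ne0$. There is $K=K(h,d,M,t,A(0))$ such that
\[
\CC_n(A(t))\le K\frac{(\rho|t|)^n}{n!}\qquad\text{for all }n\ge0,
\]
and every interval $[r,r+K\sqrt r]$ with $r\ge K$ contains an $n$ with
\[
\CC_n(A(t))\ge\frac1K\,\frac{(\rho|t|)^n}{n!}.
\]
\end{teo}

The main step is the following reduction.

\begin{prop}\label{red}
Let $h$ be admissible, and let $A(t)$ be a solution on a compact interval. Assume that $\|A\|\le1$ and that $\sup_ne^n\CC_n(A(t))<\infty$ at one time. For every $z\in\Z^{d-1}$ there is a one-way evolution $u$, with constant $L\le CM$, such that
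\begin{equation}\label{equiv}
\|u_n(\rho t)\|\le C\,\CC_n(A(t)),\qquad e^{-|x'-z|}\|\nabla_xA(t)\|\le C\sum_{k\ge x_1}\|u_k(\rho t)\| .
\end{equation}
\end{prop}

\begin{proof}
\textbf{First step: decomposition along rays.}
Let $\ell_x=\{x+ke_1:k\ge0\}$ and $\mathbb F_x=\prod_{y\in\ell_x}\mathbb E_y$. Put
\[
\Pi_x=\mathbb F_{x+e_1}-\mathbb F_x=\nabla_x\mathbb F_{x+e_1},\qquad\HH_x=\Pi_x\HH,\qquad A_x=\Pi_xA .
\]
The elements of $\HH_x$ are traceless at $x$ and trivial on $\ell_{x+e_1}$. Thus $\HH_x$ is the tensor product of a copy of $\s$ at $x$ with the observables supported off $\ell_x$. Acting on this copy of $\s$, the operators $\Omega$, $b_0$ and $b^{(k)}$ map $\HH_x$ into $\HH_x$, $\HH_{x+e_1}$ and $\HH_{x+ke_1}$, respectively. Since $1-\mathbb F_x=\sum_{k\ge0}\Pi_{x+ke_1}$ strongly,
\begin{equation}\label{two}
\|A_x\|\le\|\nabla_xA\|\le\sum_{k\ge0}\|A_{x+ke_1}\| .
\end{equation}

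Let $H^x$ consist of the terms of $H$ that do not meet $\ell_x$, and let $\tau^x_t$ be its propagator from time $0$. It commutes with all operations on the sites of $\ell_x$. For $P=h_{x-e_1,x}$ we have
\[
\Pi_x\ad_P\mathbb E_xA=\nabla_x\ad_P\mathbb F_xA=\nabla_x\ad_PA_{x-e_1}=b_0A_{x-e_1}.
\]
Therefore
\begin{equation}\label{Ax}
\begin{gathered}
\partial_t\big((\tau^x_t)^{-1}A_x\big)=(\tau^x_t)^{-1}(b_0A_{x-e_1}+R_x),\\
R_x=\Pi_x\ad_{h_{x-e_1,x}}\nabla_xA+{\sum}'\,\Pi_x\ad_PA,
\end{gathered}
\end{equation}
where $\sum'$ runs over the remaining terms that meet $\ell_x$. These terms lie in $\{y:y_1\ge x_1,\ |y'-x'|\le1\}$. By \eqref{loc} and \eqref{two},
\begin{equation}\label{Rx}
\|R_x\|\le CM\sum_{k\ge0}(k+1)\sum_{|y'-x'|\le1}\|A_{(x_1+k,y')}\| .
\end{equation}
To justify \eqref{Ax}, write it in integral form in a finite box, starting from the time at which decay is assumed. By \eqref{LR} with $\theta_x=e^{x_1}$, we have $\|\nabla_yA(t)\|=O(e^{-y_1})$ uniformly in $t$ and in the box. Dominated convergence then gives \eqref{Ax}.

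\textbf{Second step: the averaged force vanishes.}
Put $\Psi(Y)=b^*(1\otimes Y)b$. The sequence in (A2) is an orbit of the linear map $\Psi$ on a finite-dimensional space, so its convergence is exponential:
\begin{equation}\label{mix}
\|b^{(k)*}Xb^{(k)}-\omega(X)\|\le C\vartheta^k\|X\|,\qquad\vartheta<1 .
\end{equation}
A real skew-symmetric matrix that is a scalar is zero. Hence $\omega(X)=0$ whenever $X$ is skew-symmetric. We apply $\omega$ to operators on two-site observables by first compressing them to $\s\otimes\s$.

Let $\mathrm m_Pv=\frac12(Pv+vP)$, so that
\begin{equation}\label{split}
\ad_{P\otimes Q}=\ad_P\otimes\,\mathrm m_Q+\mathrm m_P\otimes\ad_Q .
\end{equation}
The functional $\varphi(P)=\omega(1\otimes\mathrm m_P)$ satisfies $\varphi(1)=1$. We can therefore move one-site terms into $V$, and drop constants, so that every $W_{x,y}(t)$ belongs to $\ker\varphi\otimes\ker\varphi$. This changes $M$ by a constant factor and does not change the dynamics. We assume it was done at the start.

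Now consider
\[
P_x=H^{x+e_1}-H^x=h_{x-e_1,x}+V_x+\sum_yW_{x,y},
\]
where $y$ runs over the transversal neighbours of $x$. The operator $\ad_{P_x}$ preserves $\HH_{x+e_1}$. On $\HH_x$ define
\[
G_x(t)=\sum_{k\ge1}b^{(k)*}\ad_{P_{x+(k-1)e_1}(t)}b^{(k)} .
\]
We claim that the $k$-th term has norm at most $CM\vartheta^k$. For $k\ge2$, the parts coming from $h$ and $V$ are skew-symmetric operators on the two factors preceding the last, so \eqref{mix} applies with $\omega=0$. For $W$ we use \eqref{split}, with $P$ acting on the ray and $Q$ acting off it. Both $\omega(1\otimes\ad_P)$ and $\omega(1\otimes\mathrm m_P)$ vanish, and the claim follows. Thus $G_x$ is skew-symmetric, $\|G_x\|\le CM$, and
\begin{equation}\label{coh}
G_x=b^*(\ad_{P_x}+G_{x+e_1})b .
\end{equation}

\textbf{Third step: the gauge transformation.}
On $\HH_x$ let $U_x=\tau^xY_x$, where $\dot Y_x=(\tau^x)^{-1}G_x\tau^xY_x$ and $Y_x(0)=1$. The operators $U_x$ are orthogonal. Put
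\[
v_x=U_x^{-1}\Omega^{1/2}A_x,\qquad B_{x+e_1}=U_{x+e_1}^{-1}\,b\,U_x .
\]
Each $B_x$ is an isometry, and \eqref{Ax} becomes
\[
\dot v_x=\rho B_xv_{x-e_1}+U_x^{-1}\big(\Omega^{1/2}R_x-G_x\Omega^{1/2}A_x\big).
\]
We have $b\tau^x=\tau^xb$. Passing to the limit from finite boxes, we also have $\partial_t\big((\tau^{x+e_1})^{-1}\tau^x\big)=-(\tau^{x+e_1})^{-1}\ad_{P_x}\tau^x$ in the strong sense. Hence
\[
\dot B_{x+e_1}=-U_{x+e_1}^{-1}\big((\ad_{P_x}+G_{x+e_1})b-bG_x\big)U_x .
\]
So $\|\dot B_x\|\le CM$, and $B_x^*\dot B_x=0$ by \eqref{coh}.

Finally, let $\mathcal X_n=\bigoplus_{x_1=n}\HH_x$, $B_n(\rho t)=\bigoplus_{x_1=n}B_x(t)$ and
\[
u_n(\rho t)=c\,\big(e^{-|x'-z|}v_x(t)\big)_{x_1=n},
\]
with $c=c(h,d)>0$ so small that $\|u_n\|\le1$. Then \eqref{ow} follows from \eqref{Rx} and Minkowski's inequality, and \eqref{equiv} follows from \eqref{two}. The bound $\sup e^n\|u_n\|<\infty$ follows from \eqref{LR}.
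\end{proof}

\begin{proof}[Proof of Theorem \ref{tails}]
Normalize $\|A\|=1$ and take $u$ from Proposition \ref{red}. By time reversal of $u$ we may assume $t>0$. By \eqref{equiv}, $u_n(0)=0$ for $n\ge1$. Lemma \ref{upper} gives
\[
y_n:=\Big(\frac{n!\,\|u_n(\rho t)\|}{(\rho t)^n}\Big)^2\le e^{C_1M},
\]
uniformly in $z$. Here and below $C_1=C_1(h,d,t,A(0))$. Taking $z=x'$ in \eqref{equiv} proves the upper bound.

Now fix $z=0$. By \eqref{equiv}, $\|u_0(0)\|$ has a positive lower bound independent of $V$ and $W$. Theorem \ref{lower} gives
\begin{equation}\label{poisson}
\sum_{n\ge0}e^{-\nu}\frac{\nu^n}{n!}\,y_n\ge e^{-C_1M^2}\qquad\text{for all }\nu\ge C_1M^2 .
\end{equation}
The Poisson mass of $\{|n-\nu|>s\sqrt\nu\}$ is at most $s^{-2}$. Take $s^2=2e^{C_1M+C_1M^2}$. Then some $n$ with $|n-\nu|\le s\sqrt\nu$ has $y_n\ge\frac12e^{-C_1M^2}$. The choice $\nu=r+2s\sqrt r$ and \eqref{equiv} finish the proof.
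\end{proof}

\begin{cor}
In Theorem \ref{tails}, let $A(0)$ be local. Let $d_r$ be the distance in $\HH$ from $A(t)$ to the observables supported in $\{x_1<r\}$. Then
\[
\log d_r=-r\log\frac r{e\rho|t|}+O(\sqrt r\log r).
\]
Moreover, there is $C_2=C_2(h,d,t,A(0))$ such that $d_r\ge r^{-C_2r}$ for all integers $r\ge C_2M^2$. In particular, fields of size $M$ leave a refocusing error $\|A(t)-A(0)\|\ge(2M)^{-O(M^2)}$.
\end{cor}

\begin{proof}
We have $\sup_{n\ge r}\CC_n(A(t))^2\le d_r^2\le\sum_{x_1\ge r}\|\nabla_xA(t)\|^2$. The first claim follows from Theorem \ref{tails} and Stirling's formula, using \eqref{LR} with $\theta_x=e^{|x|}$ for the sites with $|x|>r^2$. For the second, take $\nu=2r$ in \eqref{poisson}. The Poisson mass outside $[r,3r]$ is at most $2e^{-r/5}$. So, if $r\ge C_2M^2$, some $n\in[r,3r]$ has $y_n\ge\frac12e^{-C_1M^2}$.
\end{proof}

It remains to exhibit admissible couplings.

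\begin{prop}\label{ex}
The coupling $h$ is admissible in each of the following cases.
\begin{itemize}
\item[(a)] $h=\sum_{a,c}J_{ac}S^a\otimes S^c$ with $J$ real and invertible, where $(S^a)$ is a basis of a simple Lie algebra $\g\subset\s$, with bracket $i[\cdot,\cdot]$, that acts irreducibly on $\mathbb C^q$.
\item[(b)] $q=2$ and $h=\sum_aJ_a\sigma^a\otimes\sigma^a$ with at least two $J_a\ne0$. In this case $\rho$ is given by \eqref{xyz}.
\end{itemize}
\end{prop}

The choice $\g=\s$ in (a) gives every coupling outside one algebraic hypersurface. The spin matrices give the Heisenberg and XYZ models of any spin.

\begin{proof}
(a) We may take $(S^a)$ orthonormal. Write $\ad_a=\ad_{S^a}$ and $\mathsf JS^a=\sum_cJ_{ac}S^c$. Then $b_0v=\sum_a\ad_av\otimes\mathsf JS^a$. This map takes values in $\s\otimes\g$, and it is injective by Schur's lemma. In particular, $\Phi(X)$ depends only on the compression of $X$ to $\g$. So $\Phi$ has the same nonzero eigenvalues, with algebraic multiplicity, as the induced map $\Phi_\g$ on $\operatorname{End}(\g_{\mathbb C})$. The structure constants are totally antisymmetric, which gives
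\[
\Phi_\g(X)=\Phi_0(\mathsf J^*X\mathsf J),\qquad\Phi_0(X)=\sum_a\ad_a^*X\ad_a .
\]
Here $\Phi_0(1)=\kappa$ for some scalar $\kappa>0$, and $\Phi_0$ multiplies traces by $\kappa$.

Let $Q$ be an orthogonal projection on $\g_{\mathbb C}$. Then $0\le\Phi_0(Q)\le\kappa$, so $\operatorname{rank}\Phi_0(Q)\ge\operatorname{rank}Q$. If equality holds, then $\Phi_0(Q)=\kappa Q'$ and $\Phi_0(1-Q)=\kappa(1-Q')$ for a projection $Q'$. This forces $Q\ad_a=\ad_aQ'$ and, by taking adjoints, $\ad_aQ=Q'\ad_a$. Thus $Q$ commutes with every $[\ad_a,\ad_c]$. These commutators span $\ad\g$, so $Q=0$ or $Q=1$.

It follows that $\Phi_\g$ strictly increases the rank of every singular nonzero $X\ge0$. Some power of $\Phi_\g$ therefore maps all nonzero $X\ge0$ to positive definite matrices. By the Perron--Frobenius theorem for positive maps \cite{ehk}, such a map has an algebraically simple eigenvalue $\rho^2>0$ with a positive definite eigenvector $\Omega_\g$, and all other eigenvalues have smaller modulus. By uniqueness, $\Omega_\g$ is real. Since $b_0$ is injective, $\Omega=\Phi(\Omega_\g\oplus0)$ is positive definite, which proves (A1). The map $\Psi$ is similar to $\rho^{-2}\Phi$ and fixes $1$. Hence all its orbits converge to scalars, which proves (A2).

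(b) For diagonal $\Omega$, the matrix $\Phi(\Omega)$ is diagonal with entries $\sum_{a\ne c}4J_a^2\Omega_a$. So (A1) holds with \eqref{xyz} and $\Omega_a=(\rho^2+4J_a^2)^{-1}$. If all $J_a\neq0$, then (a) applies. If, say, $J_3=0$, then all factors of $b^{(k)}v$ except the first and the last equal $\sigma^3$. In that case the sequence in (A2) is a constant scalar for $k\ge3$.
\end{proof}

\section{Hardy's uncertainty principle: the sharp form}

We return to one-way evolutions, now on $[t_-,t_+]$ with $t_-<0<t_+$. Put
\[
t_*=\max(1,|t_-|,t_+),\qquad\Theta=33L^2+1,\qquad\gamma=2\Theta(t_*^2+1)+8 .
\]
For $0<\delta\le1/(2\Theta)$ let $\eta=\delta/(4t_*^2)$, and define the weight by $w_0=1$ and
\[
a_n=\frac{n+\gamma}{\sqrt{s_n}}\quad(n\ge1),\qquad s_n(t)=(1-2\eta)t^2+\delta(n+\gamma)^\eta .
\]
This is a regularization of the singular weight $(n+\gamma)!/|t|^n$. The small power $\eta$ makes all sums finite. Let $\mu_n=\dot a_n/a_n$ for $n\geq1$ and $\mu_0=0$. With $f$, $F$ and $D$ as in Section 2, we have the following Carleman inequality.

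\begin{lem}\label{carl}
If $\|u_n(t_-)\|\le K\alpha^n/n!$ for some $K,\alpha$ and all $n\ge0$, then
\[
\int_{t_-}^{t_+}F\,dt\le2(t_+-t_-)+\Big[D-\sum_n\mu_n\|f_n\|^2\Big]_{t_-}^{t_+}.
\]
\end{lem}

\begin{proof}
Since $s_n\le2(n+\gamma)$, we have $2\le a_n\le\delta^{-1/2}(n+\gamma)^{1-\eta/2}$ for $n\ge1$. By Lemma \ref{upper}, $\|f_n\|$ decays faster than any exponential, uniformly in $t$. So Lemma \ref{comm} applies. The equation for $f_n$ gives, for $n\ge1$,
\[
2\dot a_n\langle B_nf_{n-1},f_n\rangle=\partial_t(\mu_n\|f_n\|^2)-(\dot\mu_n+2\mu_n\dot\phi_n)\|f_n\|^2-2\mu_n\langle g_n,f_n\rangle .
\]
The last term is at least $-\frac12\|g_n\|^2-2\mu_n^2\|f_n\|^2$. Hence
\begin{equation}\label{mon}
\frac d{dt}\Big(D-\sum_n\mu_n\|f_n\|^2\Big)\ge\sum_nc_n\|f_n\|^2-\tfrac12L^2F-\|g\|^2,
\end{equation}
where
\[
c_n=(\ddot\phi_n-2\mu_n\dot\phi_n)+\tfrac12(a_{n+1}^2-a_n^2)-(\dot\mu_n+2\mu_n^2).
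\]

We estimate the three parts of $c_n$. For $k\ge1$,
\[
\mu_k=-\frac{(1-2\eta)t}{s_k},\qquad\dot\mu_k=-\frac{1-2\eta}{s_k}+2\mu_k^2,\qquad\mu_k^2\le\frac1{s_k}.
\]
In particular $\dot\mu_n+2\mu_n^2\le4/s_n$. For $1\le k\le n$ we have $\mu_k(\mu_k-\mu_n)\ge0$ and $s_k\ge(k/n)^\eta s_n$. Since $\dot\phi_n=\sum_{k=1}^n\mu_k$, it follows that
\[
\ddot\phi_n-2\mu_n\dot\phi_n\ge-\sum_{k=1}^n\frac{1-2\eta}{s_k}\ge-\frac{1-2\eta}{1-\eta}\,\frac n{s_n}\ge-\frac{(1-\eta)n}{s_n}.
\]
Next, let $s(x)=(1-2\eta)t^2+\delta x^\eta$. The derivative of $x^2/s(x)$ is at least the increasing function $(2-\eta)x/s(x)$. So $a_{n+1}^2-a_n^2\ge(2-\eta)(n+\gamma)/s_n$ for all $n\ge0$. Altogether,
\[
s_nc_n\ge\tfrac\eta2(n+\gamma)+(1-\eta)\gamma-4\ge\Theta\big(t_*^2+\delta+\delta\eta(n+\gamma)\big)\ge\Theta s_n ,
\]
where the last step uses $x^\eta\le1+\eta x$. By \eqref{g}, $\|g\|^2\le32L^2F+2$. The right-hand side of \eqref{mon} is therefore at least $F-2$, and we integrate.
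\end{proof}

\begin{prop}\label{abs}
Let $u$ be a one-way evolution on $[0,T]$, and let $\alpha,\beta>0$. Assume that $\|u_n(0)\|\le KI_n(\alpha)$ and $\|u_n(T)\|\le KI_n(\beta)$ for $n\ge0$. If $\alpha+\beta=2T$, then $u_n(\alpha/2)=0$ for all $n\ge1$. If $\alpha+\beta<2T$, there is a time at which all the $u_n$ vanish.
\end{prop}

\begin{proof}
Let $\alpha+\beta=2T$. Shift time so that $t_-=-\alpha/2$ and $t_+=\beta/2$. Then $\|u_n(t_\pm)\|\le C|t_\pm|^n/n!$. In this proof, $C$ denotes any constant independent of $n$ and $\delta$.

At the endpoints, $s_k\ge t_\pm^2+\delta/2$. Since $\prod_{k=1}^n(1+\gamma/k)\le(n+1)^\gamma$, we get there
\[
\|f_n\|^2\le C(n+1)^{2\gamma}\Big(1+\frac\delta{2t_*^2}\Big)^{-n},\qquad a_n+|\mu_n|+|\dot\phi_n|\le C(n+1).
\]
Lemma \ref{carl} then gives $\int F\le C\delta^{-2\gamma-2}$. On the other hand, $a_k^2\ge1/\delta$ when $k\geq1$ and $|t|\le\sqrt\delta$. Hence, for small $\delta$,
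\[
\frac1{2\sqrt\delta}\int_{-\sqrt\delta}^{\sqrt\delta}\|u_n\|^2\,dt\le C\delta^{\,n-2\gamma-5/2}.
\]
Letting $\delta\to0$, we find that $u_n(0)=0$ for $n>2\gamma+3$.

Suppose that $u_m(0)\ne0$ for some $m\ge1$, and take the largest such $m$. Apply Theorem \ref{lower} to $(u_{n+m})_n$ on $[0,t_+]$ and let $\lambda\to\infty$. It shows that $n!\|u_{n+m}(t_+)\|/t_+^n$ does not tend to zero. But this quantity is $O(n^{-m})$ by hypothesis, a contradiction.

If $\alpha+\beta<2T$, choose $\alpha'>\alpha$ and $\beta'>\beta$ with $\alpha'+\beta'=2T$. For every $m\geq0$, the sequence $(u_{n-m})_n$ satisfies the hypotheses with $\alpha',\beta'$ and a new $K$. So $u_n(\alpha'/2)=0$ for all $n$.
\end{proof}

We can now prove the main result.

\begin{teo}\label{hardy}
Let $h$ be admissible, let $A(t)$ solve \eqref{eq} on $[0,T]$, and let $\alpha,\beta>0$. Consider the condition that, for some $K$,
\begin{equation}\label{decay}
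\CC_n(A(0))\le KI_n(\alpha),\qquad\CC_n(A(T))\le KI_n(\beta)\qquad\text{for all }n\ge0 .
\end{equation}
\begin{itemize}
\item[(i)] If $\alpha+\beta<2\rho T$, then \eqref{decay} holds if and only if $A$ is a scalar.
\item[(ii)] If $\alpha+\beta=2\rho T$, then \eqref{decay} holds if and only if $A(\alpha/2\rho)$ is supported in $\{x_1\le0\}$.
\end{itemize}
\end{teo}

\begin{proof}
Assume \eqref{decay} and normalize $\|A\|\le1$. Proposition \ref{red} gives a one-way evolution on $[0,\rho T]$ that satisfies the hypotheses of Proposition \ref{abs}. We transfer the conclusion back with \eqref{equiv}. In case (i), all $\nabla_xA$ vanish at some time, so $A$ is a scalar. In case (ii), $\nabla_xA(\alpha/2\rho)=0$ for $x_1\ge1$. The converse is trivial in (i). In (ii) it follows from Lemma \ref{upper} and \eqref{equiv}, applied forwards and backwards from the time $\alpha/2\rho$.
\end{proof}

\begin{rem}
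Suppose that $h$ is symmetric in its two sites and is the coupling in all $d$ directions. Then (ii) applies to the $2d$ coordinate half-spaces. For $\alpha+\beta=2\rho T$, the bounds $\|\nabla_xA(0)\|\le KI_{|x|_\infty}(\alpha)$ and $\|\nabla_xA(T)\|\le KI_{|x|_\infty}(\beta)$ thus hold exactly when $A(\alpha/2\rho)$ acts only at the origin. This space of solutions, of dimension $q^2$, plays the role of Hardy's Gaussian.
\end{rem}

\begin{rem}
Let $\psi$ be a bounded solution of the one-particle equation on $\Z^d$ with a bounded complex time-dependent potential, and suppose $|\psi_x(0)|=O(e^{-x_1})$. Gronwall's lemma propagates this bound, and a multiple of $u_n=(e^{-|x'|}\psi_x)_{x_1=n}$ is a one-way evolution with $B_n=i$. So Proposition \ref{abs} also contains \eqref{free} for the equations studied in \cite{fb2,jlmp,fbv}.
\end{rem}

The Ising coupling is not admissible, and without a transverse field it keeps local observables local. With a constant transverse field, an observable needs two commutators to advance by one site. This changes the critical decay.

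\begin{teo}\label{ising}
In \eqref{eq}, let $q=2$, $h=J\sigma^3\otimes\sigma^3$ and $V_x=\Gamma\sigma^1_x+\xi_x(t)\sigma^3_x$, where $J\Gamma\ne0$. Let every $W_{x,y}(t)$ be a multiple of $\sigma^3_x\sigma^3_y$, and put $\rho=2\sqrt{|J\Gamma|}$. If
\[
\CC_n(A(0))\le KI_{2n}(\alpha),\quad\CC_n(A(T))\le KI_{2n}(\beta)\quad(n\ge0),\qquad\alpha+\beta<2\rho T,
\]
then $A$ is a scalar. The threshold is sharp: if $A(0)$ is local and not a scalar, then
\[
\limsup_{n\to\infty}\big((2n)!\,\CC_n(A(t))\big)^{1/2n}=\rho|t| .
\]
\end{teo}

\begin{proof}
The first step of Proposition \ref{red} did not use admissibility, so \eqref{Ax} and \eqref{Rx} hold. Let $Q_xA=\frac12(A-\sigma^3_xA\sigma^3_x)$. Split $A_x=A_x'+A_x''$ with $A_x''=Q_xA_x$, and split $\HH_x$ accordingly. Thus $A_x'$ has $\sigma^3$ at $x$, while $A_x''$ has $\sigma^1$ or $\sigma^2$ there. Define isometries $\iota:\HH_x'\to\HH_x''$ and $b:\HH_x''\to\HH_{x+e_1}'$ by
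\[
\iota\sigma^3=\sigma^2,\qquad b\sigma^1=-\sigma^2\otimes\sigma^3,\qquad b\sigma^2=\sigma^1\otimes\sigma^3 .
\]
Then $b_0A_{x-e_1}=2JbA''_{x-e_1}$.

The term $\Gamma\sigma^1_x$ contributes exactly $2\Gamma\iota A_x'$ to $Q_xR_x$. Every other term containing $x$ commutes with $\sigma^3_x$, so it contributes at most
\[
CM\|Q_xA\|\le CM\Big(\|A_x''\|+\sum_{k\ge1}\|A_{x+ke_1}\|\Big).
\]
The remaining terms lie in $\{y_1>x_1\}$ and are estimated as in \eqref{Rx}. Now give $A_x'$ the index $2x_1$, and $|J/\Gamma|^{1/2}A_x''$ the index $2x_1+1$. Each component is driven by the preceding one through $\pm\rho b$ or $\pm\rho\iota$, with a remainder of the form allowed in \eqref{ow}.

Equation \eqref{coh} is replaced by $G_x''=b^*(\ad_{P_x}+G'_{x+e_1})b$ and $G_x'=\iota^*G_x''\iota$, which we solve by iteration as before. Since $b\iota\sigma^3=\sigma^1\otimes\sigma^3$, all factors produced, other than the first and the last, equal $\sigma^1$. The compression of a skew-symmetric operator to a single vector is zero, and $\mathrm m_{\sigma^3}\sigma^1=0$. Hence the series has at most two nonzero terms.

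The third step of Proposition \ref{red} now gives a one-way evolution with
\[
\|u_{2n}(\rho t)\|+\|u_{2n+1}(\rho t)\|\le C\,\CC_n(A(t)),\qquad e^{-|x'-z|}\|\nabla_xA(t)\|\le C\sum_{k\ge2x_1}\|u_k(\rho t)\|,
\]
where $C$ may also depend on $\Gamma$. The first claim follows from Proposition \ref{abs}, after slightly increasing $\alpha$ and $\beta$. The second follows from Lemma \ref{upper} and Theorem \ref{lower}, after shifting the last nonzero $u_k(0)$ to the index $0$.
\end{proof}

Theorems \ref{hardy} and \ref{ising} settle the question for all spin-$\frac12$ XYZ models on $\Z^d$ in a constant field. Either all terms of the Hamiltonian commute, and local observables stay local forever, or a sharp Hardy principle holds.

Three points remain open. Our lower bounds also hold in operator norm, but we have identified the exact rate only in the Hilbert--Schmidt norm. We do not know whether the lower bound of Theorem \ref{tails} holds for every large $n$. Finally, we have not treated interactions of longer range, or general non-admissible couplings, for which an averaged force may survive.

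\end{document}
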